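# Third-order semiclassical corrections to the interaction energy of a hard-sphere Boltzmann gas at finite density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interaction energy of a hard-sphere gas is a purely quantum effect. Its expansion in the thermal wavelength $\lambda$ is known to high order for the second virial coefficient, but at finite density only two corrections have been calculated. We obtain the third, to all orders in the density, in terms of classical correlation functions at contact. It gives the $\lambda^3$ terms of the interaction energy and of the third virial coefficient. We also prove that the pressure and the free energy have power series in $\lambda$ through ninth order, in the thermodynamic limit, for packing fractions below $0.091$.

## 1. Introduction

A classical gas of hard spheres has no interaction energy, so this quantity is a sensitive measure of quantum behaviour. Bhaduri, van Dijk and Srivastava [1] studied it to first order in the density. They accounted for it by the series of Hill [2] and Gibson [3] for the second virial coefficient. That series runs in powers of $\lambda/a$, where $a$ is the diameter of a sphere.

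Our aim is to extend such a series to the full equation of state. We consider identical spheres with Boltzmann statistics, in the thermodynamic limit at number density $n$. For this system Hemmer [4] and Jancovici [5] found the correction of order $\lambda$, and Jancovici [6] that of order $\lambda^2$ (see also Gibson [7]). These calculations do not estimate the remainder. We know of no calculation of the next term, even for the third virial coefficient.

We calculate that term and prove a bound on the error. We also show that the series continues through ninth order. This is not automatic, because the boundary of the configuration space has degenerate corners wherever the contacts between spheres are linearly dependent. We prove that this never happens with ten or fewer contacts. The results are stated in section 2 and derived in sections 3 and 4.

## 2. The interaction energy

### 2.1. The semiclassical series

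Let $\tau=1/\beta$ be the temperature, and put
$$\lambda=\sqrt{2\pi\hbar^2/m\tau},\qquad \epsilon=\lambda/\sqrt\pi,\qquad v=4\pi a^3/3 .$$
The pressure divided by $\tau$ is
$$p(z,\epsilon)=\lim_{\Lambda\uparrow\mathbb R^3}\frac1{|\Lambda|}\ln\sum_N\frac{(z\lambda^3)^N}{N!}\,{\rm Tr}\,e^{-\beta H_N}.$$
Here $H_N$ is the kinetic energy, with Dirichlet conditions at contact and on the walls of the cube $\Lambda$. The classical value is $p_{\rm cl}(z,a)$. The virial coefficients are defined by $p=n+B_2n^2+B_3n^3+\cdots$.

**Theorem 1.** *Let $z_1v<e$ and $9<s<10$. There are functions $p_j$, analytic near $[0,z_1]$, with $p_0=p_{\rm cl}(\cdot,a)$, such that*
$$p(z,\epsilon)=\sum_{j=0}^9p_j(z)\,\epsilon^j+O(\epsilon^s)\tag{1}$$
*uniformly for $0\le z\le z_1$. Every $B_k$ has an expansion of the same form. For $k\le6$ it continues to all orders.*

To give the coefficients, define an effective diameter $\sigma$ by $B_2=2\pi\sigma^3/3$. According to [2, 3],
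$$\frac{\sigma^3}{a^3}=1+\frac3{2\sqrt2}\frac\lambda a+\frac1\pi\Big(\frac\lambda a\Big)^2+\frac1{16\sqrt2\,\pi}\Big(\frac\lambda a\Big)^3+O(\lambda^4).\tag{2}$$

We need some universal functions. Put $\mu=\sqrt{\pi/8}$ and $q=-\cos\theta$ with $0<\theta\le\pi$, and let
$$J(q)=2\sin\theta\int_0^\infty\frac{\nu^2\sinh(\pi-\theta)\nu}{\cosh\pi\nu\,\sinh\theta\nu}\,d\nu,$$
$$\begin{aligned}
C(q)&=\frac{(\pi^2-\theta^2)\sin\theta}{12\theta}+\frac{5q}{12}-\frac\pi8,\\
D(q)&=\mu\Big[(1+q)J-\frac14+\frac{5q}{16}-\frac{q^2}{96}-2C\Big],\\
A(q)&=\mu\Big[2J+(1-q^2)\frac{dJ}{dq}+\frac{(1-q)(7-q)}{96}\Big].
\end{aligned}\tag{3}$$
They occur in the combinations
$$U=C-qC(1),\qquad W=D-\frac q3D(1),\qquad V=2D-\frac{4q}3D(1)-\frac{1-4q^2}{4(1-q^2)}A.\tag{4}$$
Take also three standard Brownian bridges $b_i$ on $[0,1]$ with correlation coefficients $q_{ij}$, and set
$$\eta_i=\max b_i-\int_0^1b_i\,ds-\mu,\qquad T(q_{12},q_{13},q_{23})=\mathbb E\,\eta_1\eta_2\eta_3 .$$

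Let $\rho_k$ be the $k$-particle density of the *classical* gas of unit diameter, with contact values taken from outside. Write $\rho_\triangle$ for $\rho_3$ at three mutually touching spheres. With integrals over unit vectors, define the sums over chains, paths and stars of touching spheres:
$$\begin{aligned}
\langle F\rangle_{\rm c}&=\int F\,\rho_3(0,u,u')\,du\,du', && q=\tfrac12u\cdot u',\\
\langle F\rangle_{\rm p}&=\int F\,\rho_4(0,u,u',u+u'')\,du\,du'du'', && q=\tfrac12u\cdot u',\quad q'=-\tfrac12u\cdot u'',\\
\langle F\rangle_{\rm s}&=\int F\,\rho_4(0,u_1,u_2,u_3)\,du_1du_2du_3, && q_{ij}=\tfrac12u_i\cdot u_j .
\end{aligned}$$

**Theorem 2.** *Uniformly for $0\le z\le z_1$,*
$$p=p_{\rm cl}(z,\sigma)+\frac{\epsilon^2}{\sigma^5}P_2+\frac{\epsilon^3}{\sigma^6}P_3+O(\epsilon^4).\tag{5}$$
*The coefficients, evaluated at activity $z\sigma^3$, are $P_2=\frac12\langle U\rangle_{\rm c}$ and*
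$$P_3=\tfrac12\langle V\rangle_{\rm c}+2\pi^2\big[W(\tfrac14)-\tfrac23T_\triangle\big]\rho_\triangle+\big\langle q'W(q)-\tfrac12T(q,q',0)\big\rangle_{\rm p}-\tfrac16\langle T\rangle_{\rm s},\tag{6}$$
*where $T_\triangle=T(\frac14,\frac14,\frac14)$.*

### 2.2. The energy and the virial expansion

The classical density obeys Ginibre's inequality $z\,dn/dz\ge n/(1+zv)$ [8]. Hence $n(z)$ has an analytic inverse, and the range $zv<e$ covers all densities with $nv<e/(1+e)$. Fix such a density, and write the free energy as $F/N\tau=\ln(n\lambda^3)-1+\phi$.

The free energy is the Legendre transform of $p$ in $\ln z$. By convexity, the maximizing $z$ is close to its classical value. Equation (1) and the implicit function theorem then give
$$\phi=\sum_{j=0}^9\phi_j(y)\Big(\frac\lambda a\Big)^j+O(\lambda^s),\qquad y=na^3,\tag{7}$$
where $\phi_0$ is the classical excess free energy.

Regard $\chi_k=\pi^{-k/2}P_k/y$ as a function of the reduced density $y$. The two corrections in (5) enter the Legendre transform linearly, with error $O(\lambda^4)$. Thus
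$$\phi=\big[\phi_0-(\lambda/\sigma)^2\chi_2-(\lambda/\sigma)^3\chi_3\big]_{y=n\sigma^3}+O(\lambda^4).$$
By (2), the first three coefficients of $\ln(\sigma^3/a^3)$ are
$$l_1=\frac3{2\sqrt2},\qquad l_2=\frac1\pi-\frac9{16},\qquad l_3=\frac{9-23/\pi}{16\sqrt2}.$$
With $\mathcal D=y\,d/dy$ we obtain
$$\begin{aligned}
\phi_1&=l_1\mathcal D\phi_0,\qquad \phi_2=(l_2\mathcal D+\tfrac12l_1^2\mathcal D^2)\phi_0-\chi_2,\\
\phi_3&=(l_3\mathcal D+l_1l_2\mathcal D^2+\tfrac16l_1^3\mathcal D^3)\phi_0-l_1(\mathcal D-\tfrac23)\chi_2-\chi_3 .
\end{aligned}\tag{8}$$

The energy is $E=\partial(\beta F)/\partial\beta$. Since $\beta F$ is concave in $\beta$, both one-sided derivatives lie between its forward and backward difference quotients. Take the step $\beta(\lambda/a)^{s/2}$ and use (7). With $E_0=\frac32N\tau$ and $E_{\rm int}=E-E_0$, the result is
$$\frac{E_{\rm int}}{E_0}=\frac13\sum_{j=1}^4j\,\phi_j(na^3)\Big(\frac\lambda a\Big)^j+O(\lambda^{s/2}).\tag{9}$$

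For the third virial coefficient we take the $z^3$ term of (5), in which $\rho_3=z^3$ on allowed configurations. A change in the $z^3$ coefficient of $p$ changes $B_3$ by $-2$ times as much. Therefore
$$B_3=\frac{5\pi^2a^6}{18}\Big[1+\frac3{\sqrt2}\frac\lambda a+\Big(\frac98+\frac2\pi-k_2\Big)\frac{\lambda^2}{a^2}+\Big(\frac{25}{8\sqrt2\,\pi}-\sqrt2\,k_2-k_3\Big)\frac{\lambda^3}{a^3}+O(\lambda^4)\Big],\tag{10}$$
where
$$k_2=\frac{288}{5\pi}\int_{-1/2}^{1/4}U\,dq,\qquad k_3=\frac{18}{5\pi^{3/2}}\Big[16\int_{-1/2}^{1/4}V\,dq+4W(\tfrac14)-\tfrac83T_\triangle\Big].$$

### 2.3. Comparison with earlier results

To first order in $n$, equation (9) reduces to the expression used in [1]. The terms $\phi_1$ and $\phi_2$ are those treated in [4–7]. The new results are $\phi_3$, the cubic term of (10), and the expansions (1) and (7) with their remainders. The example of [1], at one tenth of close packing, has $nv\simeq0.59$ and lies within our range $nv<0.731$.

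We have no closed form for $T$, but its contribution to (10) is small. The three bridges defining $T_\triangle$ can be written as $\frac12b+\frac{\sqrt3}2\tilde b_i$ with $b,\tilde b_i$ independent. So $T_\triangle=\mathbb E(\mathsf P_{1/2}\eta)^3$, where $\mathsf P_q$ is the Mehler operator. Nelson's inequality $\|\mathsf P_{1/\sqrt2}f\|_3\le\|f\|_2$ [9], together with (17) below, gives
$$|T_\triangle|\le C(\tfrac12)^{3/2}<3.1\times10^{-4}.$$
A rough hand evaluation, replacing (3) by polynomials of low degree, gives about $1.71$ and $0.63$ for the quadratic and cubic coefficients in (10). These two figures are only for orientation.

The restriction on $z$ is needed only for the thermodynamic limit (Lemma 1). We make no claim about that limit for the dense fluid or the solid.

## 3. The equation of state

### 3.1. The classical–quantum connection

In this section $a=1$, and $c$ denotes positive constants. By the Feynman–Kac formula, the quantum gas is a classical gas of loops $x_i+\epsilon b_i(s)/\sqrt2$, where the $b_i$ are independent standard bridges in $\mathbb R^3$. Two loops *collide* if they come within unit distance at equal times. Collisions are forbidden.

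Fix $\kappa>0$ so that $v'=v(1+2\kappa)^3$ satisfies $z_1v'<e$. Discard all loops that move farther than $\kappa$ from their root $x_i$. Since the interaction is repulsive, this changes $p$ by at most $z$ times the probability of such a loop, which is $O(e^{-c/\epsilon^2})$. Each virial coefficient also changes by $O(e^{-c/\epsilon^2})$.

The remaining gas has finite range, so its pressure may be computed on tori. Let $\Xi_L(\epsilon)$ be its grand partition function on the torus of side $L$, and let $p_L=L^{-3}\ln\Xi_L$.

**Lemma 1.** *On a complex neighbourhood $\mathcal U$ of $[0,z_1]$, the functions $p_L$ and $p$ are analytic and bounded. On $[0,z_1]$ we have $p-p_L=O(e^{-cL})$. These bounds are uniform in $L$ and $\epsilon$.*

*Proof.* We adapt the recursion of Michelen and Perkins [10] to loops. For a measurable set $\mathcal A$ of loops, let $\Xi(\mathcal A)$ be the partition function restricted to $\mathcal A$. The set $\mathcal N_\omega$ of loops that collide with $\omega$ has measure at most $v'$. Put
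$$w(\mathcal A,\omega)=zv'\,\Xi(\mathcal A\setminus\mathcal N_\omega)/\Xi(\mathcal A).$$
Delete the loops of a subset $\mathcal B\subset\mathcal A$ continuously, in the order of the first coordinate of the root. Let $\mathcal A_\omega$ be what remains when $\omega$ is reached. If no partition function vanishes, integration of the logarithmic derivative gives
$$\frac{\Xi(\mathcal A\setminus\mathcal B)}{\Xi(\mathcal A)}=\exp\Big[-\frac1{v'}\int_{\mathcal B}w(\mathcal A_\omega,\omega)\,d\omega\Big].\tag{11}$$
Hence each $w$ equals $zv'e^{-\bar w}$, with $\bar w$ in the closed convex hull of $0$ and the values of $w$.

Let $K=\{x+iy:-d\le x\le3,\ |y|\le d(1+x)\}$, and let $0\le\zeta\le z_1v'$. For small $d$, the map $w\mapsto\zeta e^{-w}$ sends $K$ into its interior. Indeed, the real part of the image lies in $[0,\zeta e^d]$, and the modulus of its imaginary part is at most
$$d\zeta(1+x)e^{-x}\le d(\zeta/e+\zeta e^{-x})<d(1+\zeta e^{-x}\cos y).$$
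So for $z$ in a simply connected neighbourhood $\mathcal U$ of $[0,z_1]$, the map $w\mapsto zv'e^{-w}$ sends a convex neighbourhood of $K$ into $K$.

Consider the set of $z\in\mathcal U$ at which no $\Xi(\mathcal A)$ vanishes and every $w$ lies in $K$. It contains $0$. It is closed, because (11) with $\mathcal B=\mathcal A$ gives $|\ln\Xi(\mathcal A)|=O(L^3)$ on it. It is open, by the mapping property and the equicontinuity in $z$ of the $\Xi(\mathcal A)$. It is therefore all of $\mathcal U$.

For $L'>L$, the functions $p_L$ and $p_{L'}$ have the same Taylor coefficients up to order $cL$, since small connected Mayer graphs cannot wind round the torus. Map $\mathcal U$ onto a disc, fixing $0$, and apply the Schwarz lemma. This gives the exponential convergence, as in Barvinok's interpolation method [11]. ∎

Equation (11) also bounds the classical $\rho_k$ on $\mathcal U$, so their infinite-volume limits are analytic there.

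### 3.2. Contacts between spheres

For a pair $e=(i,j)$, let $g_e=|x_i-x_j|-1$ be its gap.

**Lemma 2.** *In a configuration of $N$ non-overlapping spheres in $\mathbb R^3$, let $S$ be a set of touching pairs. If $|S|\le10$ or $N\le6$, the gradients of the $g_e$, $e\in S$, are linearly independent.*

*Proof.* A linear relation gives a graph $G\subset S$ with nonzero edge weights such that $\sum_jw_{ij}(x_j-x_i)=0$ at each vertex. Let $\mathcal P$ be the convex hull of the vertices of $G$.

At a corner of $\mathcal P$, the directions of the edges of $G$ lie in a pointed cone and are at least $60^\circ$ apart. So the degree of a corner is at least three. If it is exactly three, the directions are coplanar and the outer two are at least $120^\circ$ apart. In particular, $\mathcal P$ is not a segment. If $\mathcal P$ has seven or more corners, then $N\ge7$ and $|S|\ge11$. We may thus assume that it has at most six.

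Suppose that $\mathcal P$ is a polygon. All its angles are at least $120^\circ$, so it is an equiangular hexagon. Each corner has two edges of $G$ along the sides and one along the bisector. The far end of the bisector edge is not a corner, for then $\mathcal P$ would be the rhombus spanned by the other two edges. Hence $N\ge7$, and the degrees sum to at least $18+6$, so that $|S|\ge12$.

Suppose that $\mathcal P$ is three-dimensional. The sum of the face angles at a corner is the perimeter of a convex spherical polygon containing the edge directions. We claim that it is at least $240^\circ$, with equality only for a quadrilateral with sides of $60^\circ$ whose vertices are edge directions.

- For degree three, the polygon strictly contains an arc of at least $120^\circ$, and the inequality is strict.
- If four of the directions are in convex position, they span a quadrilateral with all sides at least $60^\circ$.
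- Otherwise one direction lies in the hull of three others, which subtend angles $\gamma_i\le\pi$ at it, with sum $2\pi$. Move $60^\circ$ from it towards each of the three. The resulting triangle has sides $2\arcsin(\frac{\sqrt3}2\sin\frac{\gamma_i}2)\ge\frac23\gamma_i$, by concavity. Equality in all three would put the four directions on a great circle, spanning at least $180^\circ$. This is impossible in a pointed cone.

By Descartes' theorem, the angular deficits of $\mathcal P$ sum to $720^\circ$. So there are exactly six corners, with equality at each. Then $|S|\ge12$, and $\mathcal P$ is a regular octahedron. If also $N\le6$, then $G$ is its skeleton. The weights must then alternate in sign round every corner, which cannot be done round a triangular face. ∎

Some restriction is necessary. A planar hexagon of spheres round a seventh has twelve dependent contacts, with weights $+1$ on the rim and $-1$ on the spokes. Singular clusters also affect the free energy of sticky spheres [12]. We do not know whether (1) continues as a pure power series to all orders.

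### 3.3. Existence of the series

We shall approximate $p$ by polynomials on short intervals $0<\epsilon\le\epsilon_1$. Fix a small $\alpha>0$ and a large $M$, and put
$$R=\epsilon_1^{-\alpha},\qquad\delta=R^2\epsilon_1 .$$
*Bounded degree* will mean a degree bounded in terms of $\alpha$ and $M$. *Negligible* will mean smaller than every power of $\epsilon_1$.

**Lemma 3.** *Let $x=\Psi(y)$ be a real-analytic chart in $\mathbb R^d$ with Jacobian $\mathcal J$, and let $I$ be a set of indices. Let $\Pi_I(y)$ be the probability that the loop $\Psi(y)+\epsilon b/\sqrt2$ stays in the part of the chart where $y_e>0$ for all $e\in I$. Suppose that $y^0$ lies in a fixed compact set and $|u|_\infty\le R$, with $y^0_e=0$ and $u_e\ge\epsilon_1^M$ for $e\in I$. Then, on $(0,\epsilon_1]$, the function $(\mathcal J\Pi_I)(y^0+\epsilon u)$ is uniformly within $O(\epsilon_1^M)$ of a polynomial in $\epsilon$ of bounded degree.*

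*Proof.* Put $y=y^0+\epsilon w$. With an error $O(e^{-cR^2})$, we may confine the loop to the box $\mathcal B$ given by $|w|_\infty<2R$ and $w_e>0$ for $e\in I$. This box does not depend on $\epsilon$.

The Dirichlet operator $-\epsilon^2\Delta/4$ is unitarily equivalent to the operator $\mathcal L_\epsilon$ on $L^2(\mathcal B,dw)$ with the form
$$\frac14\int_{\mathcal B}\sum_{k,l}G^{kl}\,(\partial_k-\epsilon\Gamma_k)f\;(\partial_l-\epsilon\Gamma_l)\bar f\,dw,\qquad f\in H^1_0(\mathcal B).$$
Here $G^{kl}$ is the inverse metric and $\Gamma=\frac12\nabla_y\ln\mathcal J$, both taken at $y^0+\epsilon w$. If $k_\epsilon$ is the kernel of $e^{-\mathcal L_\epsilon}$, the quantity we want is $\pi^{d/2}k_\epsilon(u,u)$.

For complex $|\epsilon|\le c/R$, these forms are holomorphic and uniformly sectorial, with a fixed domain. Hence $e^{-\mathcal L_\epsilon}$ is holomorphic and uniformly bounded in norm there [13, sections VII.4 and IX.2].

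For real $\epsilon$, the kernel is bounded by the free heat kernel. The interior gradient estimate for the heat equation then gives $|\nabla k_\epsilon|=O(\epsilon_1^{-M})$ within distance $\epsilon_1^M/2$ of $(u,u)$. Let $f$ be the uniform probability density on the ball of radius $\epsilon_1^{2M}$ about $u$. Then
$$k_\epsilon(u,u)=(f,e^{-\mathcal L_\epsilon}f)+O(\epsilon_1^M),\qquad\|f\|^2=O(\epsilon_1^{-2Md}).$$
By Cauchy's estimate, the Taylor polynomial of degree $j-1$ of this matrix element has error $O(\epsilon_1^{-2Md}(R\epsilon_1)^j)$. It remains to take $j$ large. ∎

*Proof of Theorem 1.* Take $L=\ln^2\epsilon_1$ and $0\le z\le z_1$. At most $2L^3$ spheres fit on the torus. We have $\Xi_L=\sum_Nz^NZ_N/N!$, where $Z_N$ is the integral, over non-overlapping roots, of the probability that the loops are admissible.

Choose a smooth $\psi$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Insert the partition of unity
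$$1=\sum_S\psi_S,\qquad\psi_S=\prod_{e\in S}\psi(g_e/\delta)\prod_{e\notin S}\big[1-\psi(g_e/\delta)\big].$$

For a connected graph with at most ten edges, the non-overlapping configurations in which all its edges are contacts form a compact set, up to translations. By Lemma 2, finitely many analytic charts, in which the gaps of these edges are coordinates, cover a neighbourhood of this set. For a disconnected graph we use products of such charts.

*Terms with $|S|\ge10$.* These require ten gaps smaller than $2\delta$. The classical $k$-particle densities are at most $z^k$, and a graph formed by ten edges has at most ten components. So the total contribution to $\Xi_L(\epsilon)/\Xi_L(0)$ is $O(L^{30}\delta^{10})$.

*Terms with $|S|\le9$.* Pairs outside $S$ have gaps of at least $R^2\epsilon_1$. Their collisions, and the cutoff $\kappa$, therefore have a negligible effect. Fix the spheres that belong to no pair of $S$. Integrate over the others, using the above charts and a smooth partition of unity subordinate to them. At most $O(L^{27})$ charts are needed, with uniform bounds.

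The probability that all pairs of $S'\subset S$ collide is $C_{S'}=\sum_{I\subset S'}(-1)^{|I|}\Pi_I$, and
$$\Pi_S=\sum_{S'\subset S}(-1)^{|S'|}C_{S'} .$$
The quantity $C_{S'}$ is negligible unless $g_e<R\epsilon$ for all $e\in S'$. Put $g_e=\epsilon u_e$ for these pairs. The corresponding term becomes
$$\epsilon^{|S'|}\int dy^0\int_{(0,R)^{S'}}du\;(\psi_*\psi_S)(y^0+\epsilon u)\,(\mathcal JC_{S'})(y^0+\epsilon u),\tag{12}$$
where $\psi_*$ is the cutoff of the chart. The range of the remaining coordinates $y^0$ does not depend on $\epsilon$.

The region where some $u_e<\epsilon_1^M$ contributes $O(\epsilon_1^MR^9)$. Elsewhere Lemma 3 applies to the second factor. The $j$th $\epsilon$-derivative of the first factor is $O((NR/\delta)^j)$, so its Taylor remainder is $O((N/R)^j)$. Thus (12) is within $O(\epsilon_1^MR^9)$ of a polynomial of bounded degree.

This estimate is uniform in the positions of the fixed spheres, which do not overlap where $\psi_S\ne0$. Integrating over them and summing over $S$ and $N$ therefore multiplies the error by $O(L^{27})\,\Xi_L(0)$.

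*The thermodynamic limit.* For large $M$, we have shown that $\Xi_L(\epsilon)/\Xi_L(0)$ is within $O(L^{30}\delta^{10})$ of a polynomial of bounded degree. This ratio is also $1+O(L^3\delta)$, since only the terms with $S\neq\emptyset$ feel collisions. So its logarithm has a similar approximation.

By Lemma 1, $p-p_L$ is negligible. Given $s<s'<10$, we may therefore choose $\alpha$ so that $p(z,\cdot)$ is within $O(\epsilon_1^{s'})$ of a polynomial of some fixed degree $d_0$.

Let $Q_{\epsilon_1}(z,\cdot)$ be the polynomial that interpolates $p(z,\cdot)$ at the points $k\epsilon_1/(d_0+1)$, $1\le k\le d_0+1$. Then $p-Q_{\epsilon_1}$ is analytic and uniformly bounded on $\mathcal U$, and is $O(\epsilon_1^{s'})$ on $[0,z_1]$. By the two-constants theorem, it is $O(\epsilon_1^s)$ on a fixed complex neighbourhood of $[0,z_1]$.

The coefficient of $\epsilon^j$ in $Q_{\epsilon_1}-Q_{\epsilon_1/2}$ is consequently $O(\epsilon_1^{s-j})$. We sum over dyadic $\epsilon_1$, as in Campanato's argument [14]. The coefficients with $j\le9$ converge to analytic functions $p_j$, with error $O(\epsilon_1^{s-j})$. Those with $j\ge10$ are themselves $O(\epsilon_1^{s-j})$. This proves (1).

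For the truncated gas, (1) holds for complex $z$ near $0$, so it passes to the Mayer coefficients and hence to each $B_k$. Finally, $B_k$ is a polynomial in $Z_1,\dots,Z_k$ on a large fixed torus. When $k\le6$, Lemma 2 covers every $S$. No term has to be discarded, and $s$ can be arbitrarily large. ∎

## 4. The third-order term

### 4.1. Semiclassical corrections to the pressure

We now prove Theorem 2. By Theorem 1, both sides of (5) have expansions through $\epsilon^3$, with remainder $O(\epsilon^4)$ and with coefficients analytic in $z$. It is enough to compare them at each order in $z$, up to $o(\epsilon^3)$. We may thus work with finitely many spheres on a large fixed torus. We take $\sigma$ as the unit of length.

Following Feynman and Hibbs [15], let $x_i$ now be the centroid of the loop, and put $\omega_i=b_i-\int b_i$. For a pair $e=(i,j)$, write $x_j-x_i=r_eu$ with $|u|=1$, and $\omega=(\omega_j-\omega_i)/\sqrt2$.

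With negligible error, we may assume that every $\epsilon\max|\omega_i|$ is below $\epsilon^{1/2}$. The separations that lead to a collision then form a union of balls containing the origin. So the pair avoids collision exactly when $r_e$ exceeds
$$r_*(u)=\max_s\Big[\sqrt{a^2-\epsilon^2|\omega_\perp(s)|^2}-\epsilon\,u\cdot\omega(s)\Big],$$
where $\omega_\perp$ is the part of $\omega$ orthogonal to $u$.

Put $t_e=(r_e^3-1)/3$ and $\xi_e=(r_*^3-1)/3$. Since $B_2$ is half the mean excluded volume, our choice of $\sigma$ gives $\mathbb E\xi_e=0$, up to a negligible error. The maximum of $-u\cdot\omega$ has mean $\mu$ and is almost surely attained at a single time $s_*$. Denote it by $\mu+\eta$. Then
$$\xi=\epsilon\eta+\epsilon^2\big[\eta^2-\tfrac12|\omega_\perp(s_*)|^2+{\rm const}\big]+o(\epsilon^2).\tag{13}$$
The remainder is dominated by $\epsilon^2$ times a polynomial in $\max|\omega|$. Also $\xi/\epsilon\to\eta$ uniformly in $u$.

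Consider two pairs sharing a sphere, with directions $u$ and $u'$ from it. Their projections $-u\cdot\omega$ and $-u'\cdot\omega'$ have correlation $q=u\cdot u'/2$. Write the second as $q$ times the first plus $\sqrt{1-q^2}\,Y$, where $Y$ is an independent centred bridge. The squared correlations of $Y$ with the two components of $\omega_\perp$ add up to $(1-4q^2)/4(1-q^2)$. The part of $\omega_\perp$ independent of $Y$ has a variance that does not depend on $s$, so it does not contribute to $\mathbb E|\omega_\perp(s_*)|^2\eta'$. Anticipating (17), we get from (13)
$$\begin{aligned}
\mathbb E\xi\xi'&=\epsilon^2C+\epsilon^3\Big[2D-\frac{1-4q^2}{4(1-q^2)}A\Big], &\mathbb E\xi^2\xi'&=\epsilon^3D,\\
\mathbb E\xi^2&=\epsilon^2C(1)+2\epsilon^3D(1), &\mathbb E\xi^3&=\epsilon^3D(1),
\end{aligned}\tag{14}$$
all up to $o(\epsilon^3)$.

Let $\Theta$ be the step function and $\Delta_e=\Theta(t_e-\xi_e)-\Theta(t_e)$. We expand
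$$Z_N=\mathbb E\int\prod_e\big[\Theta(t_e)+\Delta_e\big]\,dx .$$
By Lemma 2, terms with four or more factors $\Delta_e$ are $O(\epsilon^4)$. In the other terms we use
$$\int\Delta_e\,f(t_e)\,dt_e=-\int_0^{\xi_e}f(t)\,dt.$$
After summing over $N$ and dividing by the classical partition function, the weight $f$ is a classical $\rho_k$ with the step functions of the selected pairs omitted. We denote it by $\tilde\rho_k$.

The derivatives of these weights follow from the Yvon–Born–Green hierarchy. Moving a sphere differentiates the step functions that involve it, and so produces one more contact. The resulting surface integrals are continuous, by Lemma 2. For continuous $F$, put
$$I_r[F]=\frac12\int F(q)\,\tilde\rho_3(0,ru,u')\,du\,du'.$$
The remaining step function restricts this integral to $q<r/4$. With $\tilde\rho_2$ averaged over directions, the hierarchy gives
$$\pi\tilde\rho_2'(r)=I_r[q],\qquad I'[F]:=\frac{dI_r[F]}{dr}\Big|_{r=1}=2\pi^2F(\tfrac14)\rho_\triangle+\langle q'F(q)\rangle_{\rm p}.\tag{15}$$
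In particular, $\tilde\rho_2$ is twice continuously differentiable. The contributions per unit volume are as follows, up to $o(\epsilon^3)$.

*One pair.* At $r=1$ we have $\partial_t=\partial_r$ and $\partial_t^2=\partial_r^2-2\partial_r$. By (14) and (15), the contribution is
$$-2\pi\big[\tfrac12\mathbb E\xi^2\,\partial_t\tilde\rho_2+\tfrac16\mathbb E\xi^3\,\partial_t^2\tilde\rho_2\big]=-\epsilon^2C(1)I_1[q]-\epsilon^3D(1)\big(\tfrac43I_1[q]+\tfrac13I'[q]\big).$$

*Two pairs with a common sphere.* We expand $\tilde\rho_3$ to first order in $t$ and $t'$. The two linear terms contribute equally, and we obtain
$$I_1[\mathbb E\xi\xi']+\epsilon^3I'[D].$$
The edge $q=\frac14+\frac14(t+t')+\cdots$ of the region of integration sweeps out a strip of width $O(\epsilon)$. On this strip $\eta$ and $\eta'$ may be replaced by their values at $q=\frac14$, by uniform continuity. This gives the boundary part of $I'[D]$.

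*Three connected pairs.* Only the leading term $-\mathbb E\xi\xi'\xi''$ is needed. The triangle, the path and the star have symmetry factors $\frac16$, $\frac12$ and $\frac16$, and the triangle has angular measure $8\pi^2$. They give
$$-\epsilon^3\Big[\tfrac{4\pi^2}3T_\triangle\rho_\triangle+\tfrac12\langle T(q,q',0)\rangle_{\rm p}+\tfrac16\langle T\rangle_{\rm s}\Big].$$

*Disconnected sets of two or three pairs.* Such a set contains an isolated pair, whose $\xi$ is independent of the others and has mean zero. For three pairs, the leading term therefore vanishes. For two pairs, the integrated weight is continuously differentiable in $(t,t')$, and $\mathbb E\xi\xi'=\mathbb E\xi^2\xi'=0$. These sets contribute $o(\epsilon^3)$.

There is no term of order $\epsilon$, so taking the logarithm changes nothing through order $\epsilon^3$. By (4), the terms with one or two pairs add up to
$$\epsilon^2I_1[U]+\epsilon^3\big(I_1[V]+I'[W]\big).\tag{16}$$
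Using (15) and adding the terms with three pairs gives (5) and (6).

### 4.2. The Brownian averages

Let $h(\varphi)$ be the support function of a planar Brownian bridge with its centroid at the origin. Put $\gamma=\pi-\theta$, so that $q=\cos\gamma$. Write $h_1=h(0)$, $h_2=h(\gamma)$ and $\eta_i=h_i-\mu$. The derivative $h'=h'(0)$ is the transverse coordinate $Y(s_*)$ of the extreme point. To finish the proof, we must show that
$$\mathbb E\eta_1\eta_2=C,\qquad\mathbb E\eta_1^2\eta_2=D,\qquad\mathbb Eh'^2\eta_2=A.\tag{17}$$

A centred bridge is a stationary process on the circle, with variance $1/12$. Seen from its extreme point it is a Brownian excursion [16]. So $h_1$ has the law of the excursion area, whose first three moments are $\mu$, $5/12$ and $15\mu/32$ [17].

We use the Dirichlet Green function of $1-\Delta$ in the wedge $0<\varphi<\theta$ [18]. At equal radii and $\varphi<\varphi'$, it is
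$$G_\theta=\frac2{\pi^2}\int_0^\infty K_{i\nu}(r)^2\,\frac{\sinh\pi\nu}{\sinh\theta\nu}\,\sinh\nu\varphi\,\sinh\nu(\theta-\varphi')\,d\nu .$$
The free Green function is $\pi^{-2}\int_0^\infty K_{i\nu}(r)^2\cosh\nu(\pi-\varphi'+\varphi)\,d\nu$. We also need
$$\int_0^\infty r^{k-1}K_{i\nu}(r)^2dr=\frac{2^{k-3}\,\Gamma(k/2)^2}{\Gamma(k)}\,\big|\Gamma(k/2+i\nu)\big|^2.\tag{18}$$

*Joint moments of the maxima.* Let $M_1$ and $M_2$ be the maxima of the *uncentred* bridge in the two directions. Let $d_1$ and $d_2$ be the distances of $(r,\varphi)$ from the sides of the wedge. Inclusion–exclusion over the plane, the two half-planes and the wedge gives
$$\int_0^\infty\frac{e^{-t}}{4\pi t}\,\mathbb P\big(\sqrt{2t}M_i>d_i,\ i=1,2\big)\,dt=\frac1{\pi^2}\int_0^\infty K_{i\nu}^2\,\frac{\sinh\gamma\nu+\sinh(\theta-\gamma)\nu\,\cosh(2\varphi-\theta)\nu}{\sinh\theta\nu}\,d\nu .$$
Integrate this over the wedge, first with weight $1$ and then with weight $d_1+d_2=2r\sin\frac\theta2\cos(\varphi-\frac\theta2)$. By (18),
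$$\frac{\mathbb EM_1M_2}{\sin\theta}=\int_0^\infty\Big[\theta\nu(\coth\theta\nu-\coth\pi\nu)+\frac{\sinh(\theta-\gamma)\nu}{\sinh\pi\nu}\Big]d\nu,$$
$$\frac{\mathbb EM_1^2M_2}{2\mu\sin\theta}=\int_0^\infty\Big[(1+q)\Big(\frac{\nu^2\sinh\gamma\nu}{\sinh\theta\nu}+\frac{\cosh(\theta-\gamma)\nu}4\Big)+\frac{\sin\theta}2\,\nu\sinh(\theta-\gamma)\nu\Big]\frac{d\nu}{\cosh\pi\nu}.$$
Apart from $J$, these are tabulated integrals, and we find
$$\mathbb EM_1M_2=\frac{(\pi^2-\theta^2)\sin\theta}{12\theta}+\frac q2,\qquad\mathbb EM_1^2M_2=\mu\Big[(1+q)J+\frac{1+2q}4\Big].\tag{19}$$

*Centring.* If $X_i$ are the centred projections, then $M_i=h_i-X_i(0)$. By stationarity we may replace $X_i(0)$ by $X_i(s)$ and average over $s$. With $m=\mathbb Eh_1^2h_2$ and $m_0=\mathbb E\,h_1\!\int X_1^2$, this gives
$$\mathbb EM_1M_2=\mathbb Eh_1h_2+\frac q{12},\qquad\mathbb EM_1^2M_2=m+(q^2+2q)m_0+\frac{(1-q^2)\mu}{12}.$$
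Setting $q=1$ shows that $m_0=3\mu/32$. Hence
$$m=\mu\Big[(1+q)J+\frac16+\frac{5q}{16}-\frac{q^2}{96}\Big].\tag{20}$$
Since $\mathbb E\eta_1^2\eta_2=m-\frac5{12}\mu-2\mu\,\mathbb E\eta_1\eta_2$, the first two identities in (17) follow.

*The third identity.* The distance from the first extreme point to the intersection of the two supporting lines is
$$\ell=\frac{h_2-qh_1}{\sin\theta}-h'.$$
The loop seen from that point is an excursion in a half-plane. Rescaled by $\sqrt{2t}$ and started on a side of the wedge at distance $r$ from the apex, it leaves the wedge exactly when $\sqrt{2t}\,\ell>r$. The boundary value of the mixed normal derivative of the half-plane heat kernel is $1/4\pi t^2$. Taking the same derivative of $G_\pi-G_\theta$ therefore gives
$$\int_0^\infty\frac{e^{-t}}{4\pi t^2}\,\mathbb P(\sqrt{2t}\,\ell>r)\,dt=\frac2{\pi^2r^2}\int_0^\infty K_{i\nu}(r)^2\,\frac{\nu^2\sinh\gamma\nu}{\sinh\theta\nu}\,d\nu .$$
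Multiplying by $r^2$ and integrating, we get $\sin\theta\;\mathbb E\ell^3=3\mu J$.

We now expand $\ell^3$. The variable $h'$ is a centred Gaussian of variance $1/12$, independent of $h_1$. Rotational invariance gives
$$\mathbb Eh'h_2^2=2\,\mathbb Eh'h_1h_2=\sin\theta\,\frac{dm}{dq}.$$
Therefore
$$3\mu J=\frac{\frac{15}{32}\mu(1+q+q^2)-3qm}{1+q}-3(1-q)\frac{dm}{dq}+3\,\mathbb Eh'^2\eta_2+\frac{(1-q)\mu}4 .$$
Substitution of (20) gives the last identity in (17). This completes the proof of Theorem 2. ∎

There are two independent checks. At $q=0$ the two projections are independent, so $D$ must vanish and $A$ must equal $m_0-\mu/12=\mu/96$. Both follow from (3), with $J(0)=1/4$ and $J'(0)=-9/16$. Also, $J/(4\sqrt\pi\sin\theta)$ is the integral that Looi and Sher [19] found in the heat trace of a plane domain with curved corners. Our values $J(0)=1/4$ and $J(-\frac12)=5/6$ agree with their formula at $\theta=\pi/2$ and $\theta=\pi/3$.

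Through third order in $\lambda$, the interaction energy of the gas is thus determined by the quantum second virial coefficient and the classical distributions of up to four touching spheres.
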